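# Transverse pinning of a fast sliding elastic lattice under periodic and impurity potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transverse pinning of a sliding two-dimensional Frenkel–Kontorova lattice with impurities is studied by rigorous methods. In a finite sample the transverse threshold approaches the threshold $F_c^0$ of the clean lattice at large velocity $v$, with an explicit error. The infinite lattice, treated in the standard approximation of rigid longitudinal motion, behaves differently. Without a periodic potential the accepted $v^{-2}$ law fails: the threshold is exactly zero above a finite velocity for hard-core impurities, and at most $e^{-\gamma v\ln v}$ for Poisson impurities. With an incommensurate potential, weak hard-core impurities lower the threshold to $F_c^0-\bar g+O(1/v)$, whatever their density. Here $\bar g$ is the largest force they can sustain.

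---

Elastic media driven over periodic or random substrates describe vortex lattices, density waves, Wigner crystals and dry friction. When a lattice slides along a principal axis, its rows follow static channels. Giamarchi and Le Doussal [1,2] predicted that these channels are pinned at every velocity, so that at zero temperature a transverse force causes no transverse motion below a threshold $F_c^y$. In two dimensions their estimate at large velocity $v$ is

$$F_c^y\sim (W^2n_I/v)^2, \tag{1}$$

where $W$ and $n_I$ are the strength and density of the impurities. Balents, Marchetti and Radzihovsky [3] found a linear response at finite temperature, but allowed for a true threshold at zero temperature. Simulations do show a threshold [4]. It was reported to be independent of sample size for vortices [5], and to decrease with size in a model with topological defects [6].

Kawaguchi and Matsukawa [7] simulated a harmonic lattice under both impurities and an incommensurate periodic potential. They observed that impurities can lower the static threshold, that Eq. (1) fits their data without the periodic potential, and that with it $F_c^y$ tends to the clean threshold $F_c^0$ at large $v$. To our knowledge, neither large-velocity law has been proved or disproved. The rigorous work on depinning closest to ours [8] concerns interfaces that do not slide along themselves.

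In this paper we prove the approach to $F_c^0$ for finite samples of the model of Ref. [7]. We then study the infinite lattice with rigid longitudinal motion, the approximation in which Eq. (1) was derived. There both laws fail. We show that the random potential alone gives a linear transverse response, apart from a faster than exponentially small correction for unbounded disorder. We also obtain an exact formula for impurity-assisted transverse depinning.

The model is a square lattice of atoms at $\mathbf u_{i,j}=(x_{i,j},y_{i,j})$, with mean spacing $a$ and the equation of motion

$$\dot{\mathbf u}=\Delta\mathbf u-\nabla U_P(\mathbf u)-\nabla U_I(\mathbf u)+(v,f). \tag{2}$$

Here $\Delta$ is the nearest-neighbor Laplacian, $U_P=K[\sin(2\pi x/p)+\sin(2\pi y/p)]$, and $U_I$ is the impurity potential. The motion starts from a perfect lattice. With $P=-\partial_yU_P$, $\kappa=\max|P'|$ and $G=-\partial_yU_I$, the transverse component is

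$$\dot y=\Delta y+P(y)+G(x,y)+f. \tag{3}$$

The *transverse model* is Eq. (3) with $x_{i,j}=ai+vt$. It is the lattice form of the moving glass equation, Model III of Ref. [2]. The threshold $F_c^y$ is the infimum of the forces $f\ge0$ that give a positive transverse velocity.

We consider two kinds of impurities.

* *Poisson impurities* are the wells $-(W/2)e^{-4|\mathbf r-\mathbf R|^2}$ of Ref. [7], placed independently with density $n_I$.
* *Hard-core impurities* have a smooth potential $\phi(\mathbf r-\mathbf R)$, even in $y$ and vanishing outside the square $|x|,|y|\le 1/2$. Their centers lie on the lines $x=k$, with $k$ an integer. Each line carries an independent stationary gas of rods of unit length with exponentially distributed gaps.

Below, $C$ and $\gamma$ denote positive constants that may change from line to line. They may depend on $a$, $p$, $K$ and the impurity parameters. They do not depend on $v$, the time, the sample size, or the bounds $M$ and $B$ introduced later.

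We use three known facts. First, for given $x_{i,j}(t)$, Eq. (3) obeys the no-passing rule [9]. A subsolution, which satisfies it with $\le$, stays below a supersolution, which satisfies it with $\ge$, if it starts below.

Second, let $\Delta_1$ be the one-dimensional Laplacian. For every $F$, the clean chain $\dot Z=\Delta_1Z+P(Z)+F$ has solutions [10]

$$Z_j(t)=h(aj+\alpha+wt), \tag{4}$$

where $\alpha$ is arbitrary, $h$ is nondecreasing, $h(s+p)=h(s)+p$ and $|h(s)-s|\le p$. One has $w=0$ for $|F|\le F_c^0$ and $w>0$ for $F>F_c^0$.

Third, the lattice heat kernel obeys $\|\Delta e^{s\Delta}\|_{\infty}\le C/(1+s)$, with exponential decay for $s>L^2$ in a periodic $L\times L$ sample. If the substrate forces are bounded by $b$, Duhamel's formula therefore gives

$$|\Delta\mathbf u|\le Cb\ln[2+\min(t,L)]. \tag{5}$$

First, we consider a periodic sample of $L\times L$ atoms governed by the full Eq. (2). The length $La$ is a multiple of $p$, and $F_c^0$ refers to this rational spacing. (The clean threshold is continuous at irrational spacings [11].) For either kind of impurity, large $L$ and $v\ge\ln^2L$, we have with probability at least $1-1/L$

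$$\boxed{\;|F_c^y-F_c^0|\le \frac{C\ln^2L}{\sqrt{\min(v,L)}}\;} \tag{6}$$

To prove this, average the impurity force along the track:

$$X(x,y)=\frac1v\int_0^\infty e^{-s/v}G(x-s,y)\,ds,\qquad v\,\partial_xX=G-X.$$

At a fixed point, $X$ and $\partial_yX$ are sums of independent terms of zero mean, one for each impurity or each line. The size of each term and the total variance are both at most $C/\min(v,L)$. Apply Bernstein's inequality on a grid of spacing $1/L$. With the stated probability, the impurity force and its first two derivatives are everywhere at most $C\ln L$, and

$$|X|,\ |\partial_yX|\le\eta\equiv C\ln L/\sqrt{\min(v,L)}.$$

Equation (5) then gives $|\dot x_{i,j}-v|\le C\ln^2L$ at all times.

Take a solution (4) with $|F|\le F_c^0+1$, and put $z_{i,j}=Z_j+X(x_{i,j}(t),Z_j)$, using the true longitudinal positions. Then

$$\dot z=\dot Z(1+\partial_yX)+(\dot x/v)(G-X).$$

Hence $z$ satisfies Eq. (3) at force $F$, up to an error $C(\eta\ln L+v^{-1}\ln^3L)\le C\eta\ln L$.

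If $0\le f\le F_c^0-C\eta\ln L$, the static solutions at $F=\pm F_c^0$ confine the lattice from above and below. If $f>F_c^0+C\eta\ln L$, a sliding solution pushes it forward. This proves Eq. (6). The proof applies to the transverse model as well.

Next we turn to the infinite lattice in the transverse model. Write

$$G(x,y)=\sum_kg_k(x-k,y),$$

where $g_k$ is due to the impurities in the slab $|R_x-k|\le1/2$. The $g_k$ are independent and identically distributed, and their law is invariant under shifts of $y$. We call any such force *regular* if

$$|g_k(x,y)|\le Be^{-|x|},\qquad |\partial_yg_k(x,y)|\le Me^{-|x|}.$$

Hard-core impurities are regular; Poisson impurities will be reduced to this case. The sums $\sum_ke^{-|x-k|}$ and $\sum_k|x-k|e^{-|x-k|}$ are both below 3. We set

$$c=3M+\kappa+2,\qquad v_0=\max(2ac,\ e^a+2\kappa+12M+8),$$

assume $v\ge v_0$, and enlarge $B$ so that $B\ge\max(v,|f|)$.

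Let $D_t(\mathbf r)$ be the transverse displacement after time $t$ of the atom that starts at $\mathbf r$, in a perfect lattice passing through $\mathbf r$. Let $m(t)=\langle D_t(0)\rangle$ be its disorder average at $\mathbf r=0$. Clearly $|D_t|\le CBt$. We need three properties of a regular force, for $t\ge1$.

(i) *Influence spreads at a finite speed.* Consider the box $|i|,|j|\le ct$ during the times $0\le s\le t$. Let $z$ be a subsolution and $y$ a supersolution there, up to a total force error $Ae^{-ct}$. Suppose that $z\le y$ initially in the box, and that $z-y\le A$ on the adjacent sites. Then

$$z_{0,0}(s)\le y_{0,0}(s)+4Ae^{-t/2}. \tag{7}$$

Indeed, the function $\psi=2Ae^{(c-1/2)s-ct}(\cosh i+\cosh j)$ is at least $A$ on the adjacent sites, and

$$\dot\psi-\Delta\psi-(3M+\kappa)\psi\ge0.4\,\psi\ge Ae^{-ct}.$$

The no-passing rule gives $z\le y+\psi$. We shall always have $A\le CBt$, so the error in Eq. (7) is $O(B)$.

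(ii) *The displacement is self-averaging.* For every $\mathbf r$,

$$\Pr\{|D_t(\mathbf r)-m(t)|>CB^2t^{2/3}\}\le2e^{-t^{1/3}}. \tag{8}$$

The mean $\langle D_t(\mathbf r)\rangle$ has period 1 in $x$ and period $p$ in $y$. By no-passing, it varies by at most $p$ with $y$. A shift of $x$ by less than 1 amounts to a time shift of less than $1/v$. With Eq. (5), this gives $|\langle D_t(\mathbf r)\rangle-m(t)|\le CB\ln(2+t)$.

For the fluctuations we use the martingale method of first-passage percolation [12]. By (i), deleting the slabs farther than $(v+ac+c)t+1$ from the starting point changes $D_t$ by $O(B)$. We reveal the remaining $O(vt)$ slabs in order of increasing $k$.

Let $H$ be the smallest multiple of $p$ that is at least $B$. Change one slab, say $k=0$, arbitrarily, and translate all later slabs by $H$ along $y$. The translation preserves their law. If $y$ is the original solution and $\sigma(x)=1/(1+e^{-x})$, then $y+H\sigma(x)$ is a supersolution for the new disorder.

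To check this, note that its time derivative gains $vH\sigma'$, where $\sigma'=\sigma(1-\sigma)\ge e^{-|x|}/4$. The right-hand side of Eq. (3) changes by at most the following amounts:

* $e^aH\sigma'$ from the elastic force;
* $\kappa H\min(\sigma,1-\sigma)\le2\kappa H\sigma'$ from the periodic force;
* $MH\sigma\sum_{k<0}e^{-|x-k|}\le6MH\sigma'$ from the earlier slabs;
* $MH(1-\sigma)\sum_{k>0}e^{-|x-k|}\le6MH\sigma'$ from the later slabs;
* $2Be^{-|x|}\le8H\sigma'$ from the changed slab.

Their sum is at most $v_0H\sigma'$, as required. Thus one slab changes the conditional mean of $D_t$ by at most $H$. The Azuma–Hoeffding inequality gives Eq. (8).

(iii) *The velocity exists.* There is a nonrandom number $v_y(f)$ such that

$$|m(t)-v_yt|\le CB^3t^{2/3}. \tag{9}$$

By Eq. (8), at time $t$ all atoms in the box have displacements within $CB^2t^{2/3}$ of $m(t)$, except with probability $CB^2t^2e^{-t^{1/3}}$. For a further time $t'\le t$, compare the motion by (i) with the two perfect lattices displaced by $m(t)\pm CB^2t^{2/3}$. Averaging gives

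$$|m(t+t')-m(t)-m(t')|\le CB^3t^{2/3}.$$

Hence $2^{-n}m(2^nt)$ converges, and its limit differs from $m(t)$ by at most $CB^3t^{2/3}$. The limit is additive in $t$ and bounded by $CBt$, so it is linear. This proves Eq. (9).

By the Borel–Cantelli lemma, $D_t/t\to v_y$ almost surely. The same velocity results from any initial state with $y_{i,j}-aj=o(|i|+|j|)$, even one adapted to the disorder. Inside the box, such a state lies between perfect lattices displaced by $\pm\epsilon t$, for any $\epsilon>0$ and large $t$.

We now determine the response in the absence of the periodic potential, $K=0$. For a regular force, $v\ge v_0$ and any $f'>f$,

$$\boxed{\;\frac{v-ac}{v+3M}\le\frac{v_y(f')-v_y(f)}{f'-f}\le\frac{v+ac}{v-3M}\;} \tag{10}$$

If the disorder is statistically symmetric under $y\to-y$, then $v_y(0)=0$. For hard-core impurities, therefore, **$F_c^y=0$ exactly for all $v\ge v_0$**, and the transverse mobility is $1+O(1/v)$ at every force. At $f\ne0$ there is no static pattern of channels with sublinear wandering about the $x$ direction.

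The proof combines (i) with the statistical tilt symmetry of disordered elastic systems [13]. Let $y$ be the solution at force $f$, take $\theta>0$, and shear it:

$$z_{i,j}=y_{i,j}+\theta(ai+vt).$$

The force $G^\theta(x,z)=\sum_kg_k(x-k,z-\theta k)$ has the same law as $G$. It differs from $G(x,z-\theta x)$ by at most $3M\theta$. Since the shear does not change the elastic force,

$$|\dot z-\Delta z-G^\theta(x,z)-f-\theta v|\le3M\theta.$$

Thus $z$ is a subsolution at force $f+\theta(v+3M)$ and a supersolution at force $f+\theta(v-3M)$.

Inside the box, $z$ initially lies between the perfect lattices displaced by $\pm\theta act$. At the origin, $z_{0,0}(t)=D_t(0)+\theta vt$. We apply Eq. (7), average, divide by $t$ and let $t\to\infty$. The result is

$$v_y\big(f+\theta(v+3M)\big)\ge v_y(f)+\theta(v-ac),$$

$$v_y\big(f+\theta(v-3M)\big)\le v_y(f)+\theta(v+ac),$$

which is Eq. (10).

This behavior has a simple interpretation. The shear trades a transverse force for a tilt of the lattice. An atom can learn of the tilt only from atoms within a distance $act$, while it travels the larger distance $vt$. The tilt therefore cannot cancel the force. The related picture of $x$ as a time variable appears in Haga's heuristic dimensional reduction [14], whose breakdown he attributes to a multiplicity of stationary states.

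Poisson impurities contain arbitrarily strong clusters, so Eq. (10) does not apply to them directly. Nevertheless, let $K=0$ and $|f|\le v$, and choose any $M$ with $M_0\le M\le v/C$, where $M_0$ is a large constant. Almost surely, every limit point $v_y$ of $D_t/t$ satisfies

$$|v_y-f|\le C\frac Mv|f|+Cv^4e^{-\gamma M\ln M}. \tag{11}$$

Taking $M$ to be a small multiple of $v$ gives, at large velocity,

$$\boxed{\;F_c^y\le e^{-\gamma v\ln v}\;} \tag{12}$$

This contradicts Eq. (1). Moreover, the choice $M=\sqrt v$ shows that $v_y/f\to1$ at the force $f\sim v^{-2}$ where the threshold was expected.

To prove Eq. (11), let cell $(k,l)$ denote the restriction of $g_k$ to $|y-l|\le1/2$. Let $S_{kl}$ be the supremum of $e^{|x|}(|g_k|+|\partial_yg_k|)$ on that cell. Then $S_{kl}\le C\sum_{l'}N_{kl'}e^{-|l-l'|}$, where the $N_{kl'}$ are the independent Poisson numbers of impurities in unit squares. Hence $\langle e^{\lambda S}\rangle\le\exp(Ce^{C\lambda})$, and

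$$\Pr\{S_{kl}>s\}\le e^{-\gamma s\ln s}\qquad(s\ge M_0). \tag{13}$$

In particular, almost surely $S_{kl}=O(\ln(2+|k|+|l|))$, and the displacements in and next to the box are $O(t\ln t)$.

We first note that the velocity is insensitive to rare changes. Suppose that two regular forces coincide on each cell except with probability $\varepsilon$. By (i), $D_t$ is determined up to $O(B)$ by $CB^2t^2$ cells. The two means thus differ by at most $CB+CB^3t^3\varepsilon$. Equation (9) at $t=\varepsilon^{-3/7}$ gives

$$|v_y-v_y'|\le CB^3\varepsilon^{1/7}. \tag{14}$$

Now let $[\,\cdot\,]_B$ denote truncation to the interval $[-B,B]$, and define the regular forces

$$g_k^{+,B}(x,y)=e^{-|x|}\sup_{y'}\big\{[e^{|x|}g_k(x,y')]_B-M|y-y'|\big\},$$

$$g_k^{-,B}(x,y)=e^{-|x|}\inf_{y'}\big\{[e^{|x|}g_k(x,y')]_B+M|y-y'|\big\}.$$

Only $|y-y'|\le2B$ matters in these formulas. The force $g^0=(g^{+,v}+g^{-,v})/2$ is regular and statistically symmetric, so its velocity $v_y^0$ obeys Eq. (10) with $v_y^0(0)=0$. Two further facts follow from the definitions:

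* If $S\le M$ on all cells of the slab within distance $2v+1$ of a given cell, then $g^{\pm,v}=g^0=g$ on that cell.
* If $S\le B$ on all cells of the slab within distance $4B+1$, then $g^{\pm,2B}=g^{\pm,B}$ and $g^{-,B}\le g\le g^{+,B}$ on that cell.

Apply Eqs. (13) and (14) along the sequence $B=v,2v,4v,\dots$ and sum the errors. All the velocities $v_y^{\pm,B}$ then lie within $Cv^4e^{-\gamma M\ln M}$ of $v_y^0$.

Finally, at a large time $t$, choose $B$ in this sequence with $t^{1/10}\le B<2t^{1/10}$. Almost surely $S_{kl}\le B$ for all $|k|,|l|\le t^2$, and the more distant slabs exert a force smaller than $e^{-ct}$ in the box. By (i), the true displacement lies between those for $g^{-,B}$ and $g^{+,B}$, up to $O(B)$. By Eqs. (8) and (9) and the Borel–Cantelli lemma, these equal $v_y^{\pm,B}t+O(t^{29/30})$. This proves Eq. (11).

We next investigate the case in which both potentials are present. We take $a/p$ irrational, $a>p>1$ and $F_c^0>0$, as in Ref. [7], and use hard-core impurities. Define

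$$\bar G_k(y)=\int g_k(x,y)\,dx,\qquad \bar g=\max_y\int[-\partial_y\phi(x,y)]\,dx .$$

Then $|\bar G_k|\le\bar g$. Thus $\bar g$ is the largest average force that the impurities can exert along a straight track, and it is proportional to their strength. For large $v$ and any nonzero impurity density,

$$F_c^0-\bar g-C/v\le F_c^y\le|F_c^0-\bar g|+C/v. \tag{15}$$

In particular,

$$\boxed{\;F_c^y=F_c^0-\bar g+O(1/v)\qquad\text{for }\bar g\le F_c^0\;} \tag{16}$$

The impurities assist the depinning by an amount that is independent of their density and persists as $v\to\infty$. Comparison with Eq. (6) shows that the return of $F_c^y$ to $F_c^0$ is a finite-size effect in this model.

We begin the proof by reducing the lattice to a chain. Suppose that $Z_j(s)$ is continuous, that $|\dot Z_j|\le C_1$, and that

$$\dot Z_j\le\Delta_1Z_j+P(Z_j)+\bar G_k(Z_j)+f-\mu\qquad\text{for }|vs-k|<\tfrac12 . \tag{17}$$

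With $x=ai+vt$ and $k$ the integer nearest to $x$, define the channels

$$z_{i,j}(t)=Z_j(x/v)+\frac1v\int_{k-1/2}^x\big[G(x',Z_j(k/v))-\bar G_k(Z_j(k/v))\big]dx'.$$

The integral vanishes at both edges of a slab, so $z$ is continuous. Its time derivative replaces $\bar G_k$ by $G$ in Eq. (17). All other discrepancies, including the longitudinal elastic force, are $O(1/v)$. Hence $z$ is a subsolution of Eq. (3) if $\mu=C_2/v$, with $C_2$ large enough in terms of $C_1$. The same construction gives supersolutions, with the inequality and the sign of $\mu$ reversed.

If $f\le F_c^0-\bar g-\mu$, the static chain at $F=F_c^0$ gives a supersolution. This proves the lower bound in Eq. (15).

For the upper bound, set $f=|F_c^0-\bar g|+3\mu$. We construct a chain that satisfies Eq. (17) and climbs. It consists of a floor, which no arrangement of impurities can push down, and of bumps, which lift the floor one segment at a time.

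To build the floor, let $h_-$ be the static function (4) at $F=-F_c^0$. We cut the chain where neighboring static states nearly coincide, an idea used by Mather for the Peierls barrier [15]. Fix an integer $q\ge p/\mu$. Since $a/p$ is irrational, there is a $\delta\in(0,p)$ such that any $2q$ consecutive intervals $[aj+\alpha,\,aj+\alpha+\delta]$ are disjoint modulo $p$. The nonnegative numbers

$$d_j=h_-(aj+\alpha+\delta)-h_-(aj+\alpha)$$

therefore sum to at most $p$ over any $2q$ consecutive sites. Each block of $2q$ sites thus contains an adjacent pair with $d_j+d_{j+1}\le\mu$. Cutting the chain between the two sites of one such pair in each block gives segments of 2 to $4q$ sites.

A *floor* is a configuration in which each segment has either the phase $\alpha$ or the phase $\alpha+\delta$. Every floor obeys $\Delta_1Z+P(Z)\ge F_c^0-\mu$. Since $\bar G_k\ge-\bar g$, it satisfies Eq. (17) for every arrangement of impurities.

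To build a bump, let $h_+$ and $w>0$ describe the sliding solution (4) at the force $F_1=f+\bar g-2\mu>F_c^0$. For a segment centered at $j_0$ and for $s\ge0$, put

$$\beta_j(s)=h_+(aj+\alpha-2p+ws)-\chi_j(s),\qquad \chi_j(s)=e^{(\kappa+2)(s-\tau)}\cosh\lambda(j-j_0),$$

where $w\tau=5p+2$ and $0<\lambda\le1/(2q)$. Because $\dot\chi\ge\Delta_1\chi+\kappa\chi$, the bump is a subsolution of the clean chain at force $F_1$. It therefore satisfies Eq. (17) wherever $\bar G_k(\beta_j)\ge\bar g-\mu$.

From $|h_\pm(s)-s|\le p$ we obtain

$$\beta_j(s)-h_-(aj+\alpha)\le ws-\chi_j(s),$$

$$\beta_j(\tau)\ge h_-(aj+\alpha+\delta)\qquad\text{for }|j-j_0|\le2q.$$

The bump thus starts below the floor and covers the raised segment at $s=\tau$. It can exceed the floor only on the *active set* $\chi_j(s)\le ws$. This set is bounded in $j$ and has $s\le\tau+C$.

On the active set $\chi\le C$, so $|\dot\beta_j|\le C_1$ with $C_1$ independent of $\mu$, $q$ and $\lambda$. Also $h_+(s+a)-h_+(s)\ge p$ and $|\chi_{j+1}-\chi_j|\le C\lambda$. For small $\lambda$, neighboring active atoms are therefore separated by more than $(1+p)/2>1$.

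Divide the $s$ axis into windows of equal length, each made of whole slabs and long enough to contain the active set. Call a window *favorable* for a segment if the bump started at its beginning has $\bar G_k(\beta_j)\ge\bar g-\mu$ throughout its active set.

An atom moves only $C_1/v$ while it crosses a slab. For $C_2$ large, it is therefore enough that each slab contain one impurity in a prescribed small interval near each active atom. The separation just established makes these finitely many requirements compatible with the hard cores. A window is thus favorable with probability at least some $\pi_0>0$, uniformly in $\alpha$ and $j_0$. Different windows are independent.

Now fix a large $t$. For $s\le t/2$, let $Z$ be the floor with $\alpha=-p-1$. Since $ac\le v/2$, the corresponding channels lie initially below the lattice throughout the box.

After $s=t/2$, proceed in stages of $\lceil3\pi_0^{-1}\ln t\rceil$ windows. In each stage, every segment that meets $|j|\le ct+1$ starts a bump in its first favorable window. Its floor is raised to the phase $\alpha+\delta$ a time $\tau$ later. At the end of the stage we replace $\alpha$ by $\alpha+\delta$ and choose new cuts.

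Let $Z$ be the maximum of the floor and the bumps. It is continuous, because bumps appear and disappear below the floor and each segment is raised underneath a bump. Its speed is at most $C_1$. It satisfies Eq. (17) in the box, because a maximum of subsolutions is a subsolution.

The probability that some segment finds no favorable window in some stage is $O(t\cdot t\cdot t^{-3})$. By (i), with probability tending to one,

$$D_t(0)\ge\gamma_v\,t/\ln t,$$

where $\gamma_v>0$ does not depend on $t$. If $v_y$ were not positive, Eqs. (8) and (9) would give $D_t(0)\le O(t^{2/3})$ with probability tending to one. Hence $v_y>0$, and Eq. (15) is proved.

Note that the absence of pinning does not rely on the lattice discretization or on two dimensions. Consider the continuum moving glass equation in any dimension,

$$\partial_tu+v\partial_xu=\nabla^2u+G(\mathbf r,u)+f,$$

with $G$ of the same regular slab form, its law invariant under shifts and reflection of $u$. In the co-moving frame, (i) holds with comparison functions $\cosh(\sqrt{3M}\,x_\nu)$, and any speed $c'>2\sqrt{3M}$ replaces $ac$. At $f=0$ a flat start has $\langle u\rangle=0$ by symmetry. The shear argument then gives, at the co-moving origin and for $f>0$,

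$$\langle u(t)\rangle\ge\frac{v-c'}{v+3M}\,ft-o(1).$$

So no transverse threshold survives for $v>2\sqrt{3M}$.

The results also have limits. Equation (6) holds for the full two-component model, but Eqs. (10)–(16) assume rigid longitudinal motion, and we have not removed that assumption. With the periodic potential, the infinite-lattice threshold remains undetermined for Poisson impurities and for $\bar g>F_c^0$. The constants are not optimized, and Eq. (1) may still describe a crossover at the moderate velocities and sizes that have been simulated. The favorable windows extend over a number of slabs proportional to $v$, so we expect the motion between $F_c^0-\bar g$ and $F_c^0$ to be a very slow creep.

In summary, we have derived large-velocity laws for the transverse pinning of an elastic lattice under periodic and impurity potentials. A finite sample recovers the clean threshold, with the error given in Eq. (6). In the infinite transverse model without a periodic potential, the $v^{-2}$ threshold of moving glass theory is absent: it is zero for bounded impurities above a finite velocity, and smaller than any exponential for Poisson impurities. With an incommensurate potential, weak hard-core impurities reduce the large-velocity threshold by exactly the largest force they can sustain, however dilute they are.

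---

[1] T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **76**, 3408 (1996).

[2] P. Le Doussal and T. Giamarchi, Phys. Rev. B **57**, 11356 (1998).

[3] L. Balents, M. C. Marchetti, and L. Radzihovsky, Phys. Rev. B **57**, 7705 (1998).

[4] K. Moon, R. T. Scalettar, and G. T. Zimányi, Phys. Rev. Lett. **77**, 2778 (1996); C. J. Olson and C. Reichhardt, Phys. Rev. B **61**, R3811 (2000).

[5] H. Fangohr, P. A. J. de Groot, and S. J. Cox, Phys. Rev. B **63**, 064501 (2001).

[6] E. Granato *et al.*, arXiv:1109.0247.

[7] T. Kawaguchi and H. Matsukawa, arXiv:cond-mat/0005261.

[8] T. Bodineau and A. Teixeira, arXiv:1311.5138; J. Fischer and J. Ingmanns, arXiv:2603.12179 and arXiv:2611.32724.

[9] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[10] C. Baesens and R. S. MacKay, Nonlinearity **11**, 949 (1998); N. Forcadel, C. Imbert, and R. Monneau, J. Differential Equations **246**, 1057 (2009); W.-X. Qin, Commun. Math. Phys. **311**, 513 (2012).

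[11] K. Wang, X.-Q. Miao, Y.-N. Wang, and W.-X. Qin, Adv. Math. **335**, 276 (2018).

[12] H. Kesten, Ann. Appl. Probab. **3**, 296 (1993); for moving fronts, see S. Armstrong and P. Cardaliaguet, J. Eur. Math. Soc. **20**, 797 (2018).

[13] U. Schulz, J. Villain, E. Brézin, and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[14] T. Haga, arXiv:1704.03644 and arXiv:1804.11059.

[15] J. N. Mather, in *Periodic Solutions of Hamiltonian Systems and Related Topics* (Reidel, Dordrecht, 1987), p. 177.
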